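# Exact dynamics of batch learning with discontinuous learning rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at any nonzero temperature, batch learning in a large network obeys closed cavity equations for learning rules that are merely measurable in the activations. The equations contain no derivative of the rule, have a unique solution, and do not depend on the distribution of the input components. They cover the perceptron rule and two-layer ReLU networks with all parameters trained.

---

A network trained in batch mode meets the same examples at every step, so its weights become correlated with each of them. When there are as many examples as weights, up to a constant factor, these correlations survive in large networks, and a macroscopic theory must carry memory. Wong, Li and Tong [1] obtained such a theory for the perceptron by the cavity method. They added one example to the training set, treated its effect by linear response, and summed diagrams for the Green's function of the weights. Their derivation is heuristic, and their equations contain the second derivative of the cost function. Related equations were later derived in [2,3].

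Much of this picture has since been proved. There are theorems for gradient flow [4], for Langevin dynamics in linear regression [5], and for stochastic gradient flow [6]. Discrete learning steps are covered by [7,8], by a rigorous cavity expansion [9], and with $N^{-1/2}$ error bounds by [10], which also treats smooth convex costs in continuous time. These results need a force that is at least locally Lipschitz in the activation. Discontinuities can be admitted for a fixed number of steps [11], but the usual passage to continuous time rests on a stability estimate that degenerates with the Lipschitz constant. To our knowledge, no theorem of this kind covers continuous-time learning with the perceptron rule, the hinge cost, or rectified linear (ReLU) hidden units.

Here we remove all continuity assumptions in the activation, at any temperature $T>0$. The effect of a new example is written exactly as a change of measure on learning histories, so no expansion is needed. The diagrammatic equation is replaced by an identity for the correlation between force and noise, and self-averaging follows from a uniqueness theorem.

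Several tools are borrowed. Girsanov's formula is standard in spin-glass dynamics [12,13], where it has also been combined with filtering [14]. Measuring the response by an overlap with the noise is an idea used in [15]. Uniqueness through relative entropy is known for McKean–Vlasov equations with measurable drift [16].

We study a network with $N$ inputs, $K$ hidden units, weights $J\in\mathbb R^{N\times K}$, and $d\ge0$ further parameters $\vartheta$, such as biases and output weights. The teacher has weights $B\in\mathbb R^{N\times M}$. The numbers $K,M,d$ are fixed. Example $\mu=1,\dots,p$ has an input $\xi^\mu$, a label noise $\varepsilon_\mu$, and activations
$$x_\mu=J^{\top}\xi^\mu+\Pi\vartheta,\qquad y_\mu=B^{\top}\xi^\mu ,$$
where the fixed matrix $\Pi$ selects the biases.

A learning rule is a pair of Borel functions $f(x,y,\varepsilon,\theta)\in\mathbb R^K$ and $\hat f(x,y,\varepsilon,\theta)\in\mathbb R^d$. Writing $F_\mu,\hat F_\mu$ for their values at $(x_\mu,y_\mu,\varepsilon_\mu,\vartheta)$, the dynamics is
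$$dJ=\Big(\frac1N\sum_\mu\xi^\mu F_\mu^{\top}-\lambda J\Big)dt+\sigma\,dW,\qquad d\vartheta=\frac1N\sum_\mu\hat F_\mu\,dt+\sigma\,d\hat W. \tag{1}$$
Here $\lambda\ge0$, $\sigma=\sqrt{2T}$, and the entries of $W,\hat W$ are independent Brownian motions of variance $t/N$. The unbiased perceptron of [1] has $K=1$, $d=0$ and $f=g'$, where $-g$ is the cost of an example.

Let $|\cdot|$ be the Euclidean norm of a vector or matrix, and put $\rho=1+|x|+|y|+|\varepsilon|$. We assume the following.

**(A1)** The $\xi^\mu_j$ are independent copies of a fixed sub-Gaussian variable with mean 0 and variance 1. The $\varepsilon_\mu$ are i.i.d., independent of the inputs, with a finite fourth moment. Also $p/N\to\alpha\in(0,\infty)$.

**(A2)** $B$ and $J(0)$ are deterministic, $B^{\top}B\to I$, and the rows of $B$ satisfy $\max_j|B_j|\to0$. Further, $|J(0)-BA|\to0$ for a fixed matrix $A$, and $\vartheta(0)=\theta_0$. Columns of $B$ that the rule ignores can carry the initial condition.

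**(A3)** On bounded sets of $\theta$, the functions $f/\rho$ and $\hat f/\rho^2$ are bounded and Lipschitz in $\theta$, uniformly in $(x,y,\varepsilon)$. For some constant $L$,
$$(x-\Pi\theta)\cdot f+\theta\cdot\hat f\le L(\rho^2+|\theta|^2)\quad\text{everywhere}. \tag{2}$$

**(A4)** Either the inputs are Gaussian, or for each $\theta$ and almost every $(y,\varepsilon)$ the map $y\mapsto(f,\hat f)(\cdot,y,\varepsilon,\theta)\in L^2_{\rm loc}(dx)$ is continuous at $y$.

For the perceptron of [1], with or without bias, (A3) and (A4) require only $|g'|\le{\rm const}\cdot\rho$.

The limit is expressed through one effective example. Fix a horizon $\tau$. A *cavity field* is a continuous centered Gaussian process $(y,b(t),h(t))\in\mathbb R^M\times\mathbb R^K\times\mathbb R^K$ with these properties:

- $y$ is standard normal and $b$ is a standard Brownian motion.
- The increments of $b$ after time $t$ are independent of the field up to time $t$.
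- $h(0)=A^{\top}y$, and $h-\sigma b$ is Lipschitz in time in root mean square.

These variables represent the teacher, the noise and the weights as seen by an input outside the training set. Their law is specified by functions $R,C,G$, defined by
$$R(t)=\langle h(t)y^{\top}\rangle,\qquad C(t,s)=\langle h(t)h(s)^{\top}\rangle,\qquad \sigma\int_0^sG(t,r)\,dr=\langle h(t)b(s)^{\top}\rangle .$$
We have $G(t,s)=0$ for $s>t$, and $h^\perp(t)=h(t)-\sigma\int_0^tG(t,s)\,db(s)$ is independent of $b$.

Given a cavity field, an independent label noise $\varepsilon$, and a Lipschitz path $\theta(t)$, the activation of a training example is defined by
$$x(t)=\Pi\theta(t)+h(t)+\int_0^tG(t,s)F(s)\,ds, \tag{3}$$
where $F(t),\hat F(t)$ are the values of the rule at $(x(t),y,\varepsilon,\theta(t))$. We understand (3) in the weak sense: $x$ is continuous and adapted to a filtration in which $b$ is Brownian and $(y,\varepsilon,h^\perp)$ is known at time 0. We show below that this determines the law of $x$.

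Put $\bar x=x-\Pi\theta$ and $G^{(0)}(t)=e^{-\lambda t}\mathbf 1_{t\ge0}$. The self-consistency conditions, for $t,s\in[0,\tau]$, are
$$R(t)=G^{(0)}(t)A^{\top}+\alpha\int_0^t G^{(0)}(t-r)\langle F(r)y^{\top}\rangle\,dr, \tag{4}$$
$$C(t,s)=G^{(0)}(t)C(0,s)+\int_0^tG^{(0)}(t-r)\Big[\alpha\langle F(r)\bar x(s)^{\top}\rangle+2T\,G(s,r)^{\top}\Big]dr, \tag{5}$$
$$\int_0^s\big[G(t,r)-G^{(0)}(t-r)I\big]dr=\frac\alpha\sigma\int_0^tG^{(0)}(t-r)\langle F(r)b(s)^{\top}\rangle\,dr, \tag{6}$$
$$\theta(t)=\theta_0+\alpha\int_0^t\langle\hat F(r)\rangle\,dr. \tag{7}$$
Equations (3)–(5) are the matrix forms of equations in [1]. Equation (6) takes the place of the diagrammatic equations there.

**Theorem.** *Let $T>0$ and $\tau<\infty$, and assume (A1)–(A4). Exactly one law of a cavity field and one Lipschitz path $\theta$ satisfy (3)–(7). As $N\to\infty$, in probability and uniformly in $t,s\le\tau$,*
$$J(t)^{\top}B\to R(t),\quad J(t)^{\top}J(s)\to C(t,s),\quad J(t)^{\top}W(s)\to\sigma\int_0^sG(t,r)\,dr,\quad\vartheta(t)\to\theta(t).$$
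*The empirical distribution of $(y_\mu,\varepsilon_\mu,x_\mu(\cdot))$ converges weakly, in probability, to the law of $(y,\varepsilon,x(\cdot))$.*

Steps (a)–(c) of the proof concern the limiting equations, and steps (d)–(f) the finite network. Dividing $J$, $\vartheta$ and the forces by $\sigma$, we take $\sigma=1$. The letter $c$ denotes constants independent of $N$.

We use Girsanov's theorem in the following form [17]. Let $dz=v\,dt+d\beta$, where $\beta$ is Brownian and $v$ is a nonanticipating functional of $z$ and of variables known at time 0. Suppose that the energy $\int|v|^2dt$ is almost surely finite, both for $z$ and for the driftless process. Then their laws are equivalent, with density $\exp(\int v\cdot dz-\frac12\int|v|^2dt)$.

In particular $v$ determines the law, and the laws for two such drifts have relative entropy $\mathcal E=\frac12\langle\int|v-v'|^2dt\rangle$. Since $\mathcal E$ bounds the squared Hellinger distance, the Cauchy–Schwarz inequality gives
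$$|\langle\Phi\rangle-\langle\Phi\rangle'|^2\le2\,\mathcal E\,\big(\langle|\Phi|^2\rangle+\langle|\Phi|^2\rangle'\big). \tag{8}$$

*(a) Structure of a cavity field:* The Lipschitz property gives $dh=a\,dt+db$, where $a(t)$ is a linear functional of the field on $[0,t]$ with bounded variance. By variation of constants, (4)–(6) are equivalent to
$$\langle(a(t)+\lambda h(t))z^{\top}\rangle=\alpha\langle F(t)z_*^{\top}\rangle\quad\text{for almost every }t, \tag{9}$$
for the pairs $(z,z_*)=(y,y)$, $(h(s),\bar x(s))$ and $(b(s),b(s))$.

Let $\mathcal H=\mathbb R^M\oplus L^2([0,\tau];\mathbb R^K)$. Let $\mathcal H_t$ be the subspace whose second component vanishes after time $t$, and let $\varphi_t$ be the projection of $\varphi$ onto it. A function of time is regarded as an element with $\varphi_0=0$. For a path $z$ write
$$z[\varphi]=\varphi_0\cdot y+\int\varphi(s)\cdot dz(s).$$
Define uniformly bounded linear maps from $\mathcal H$ to $\mathbb R^K$ by
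$$k_t\varphi=\langle a(t)\,b[\varphi_t]\rangle,\qquad\ell_t\varphi=\langle a(t)\,h[\varphi_t]\rangle ,$$
and Volterra operators on $\mathcal H$ by $(k\varphi)(t)=k_t\varphi$ and $(\ell\varphi)(t)=\ell_t\varphi$. Independence of the future noise and Itô's product rule give
$$\langle h[\psi]b[\varphi]\rangle=(\psi,\Lambda\varphi),\quad\langle h[\psi]h[\varphi]\rangle=(\psi,\Sigma\varphi),\qquad\Lambda=1+k,\quad\Sigma=1+\ell+\ell^* .$$
In particular, for a function of time $\varphi$,
$$\int_0^tG(t,s)\varphi(s)\,ds=\int_0^t(\Lambda\varphi)(s)\,ds. \tag{10}$$

Let $\Lambda_t,\Sigma_t$ be the compressions to $\mathcal H_t$. The Volterra structure gives $\|k^n\|^2\le c^n/n!$, so $\|\Lambda_t^{-1}\|\le c$. Projecting $h[\psi]$ onto the span of $(y,b)$ gives $\Sigma_t\ge\Lambda_t\Lambda_t^*$. Hence $\|\Sigma_t^{-1}\|\le c$ as well.

*(b) The single-example process:* We solve (3) with $\Pi\theta$ replaced by
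$$u(t)=\Pi\theta(t)+\sum_{i\ge1}m_i(t)\zeta_i . \tag{11}$$
Here $m=(m_i)$ is a Lipschitz path of square-summable sequences in $\mathbb R^K$, with $m(0)=0$. The $\zeta_i$ are independent copies of an input component, independent of the field and of $\varepsilon$, and known at time 0. This extra term allows for weights that concentrate on a few inputs, a possibility excluded in (f).

Bessel's inequality gives $\int|G(t,s)|^2ds\le c$. By (A3), every solution therefore satisfies
$$|x(t)|^2\le c\Big(|u(t)|^2+|h(t)|^2+\int_0^t\rho^2ds\Big).$$
Gronwall's inequality and (10) yield
$$\sup_t\langle\rho(t)^4\rangle\le c,\qquad\langle x[\varphi]^4\rangle\le c\|\varphi\|^4. \tag{12}$$

To construct a solution, take a copy $(y,b^\circ,h^\circ)$ of the field under an expectation $\mathbb E^\circ$. Set $x=u+h^\circ$, evaluate $F$ along this path, and put
$$Z_t=\exp\Big(\int_0^tF\cdot db^\circ-\frac12\int_0^t|F|^2ds\Big),\qquad\langle\cdots\rangle=\mathbb E^\circ[Z_\tau\cdots]. \tag{13}$$
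If $\mathbb E^\circ Z_\tau=1$, then under the new measure $b=b^\circ-\int F\,ds$ is Brownian and independent of $(y,\varepsilon,\zeta,h^\perp)$. Thus $h=h^\perp+\int G\,db=h^\circ-\int GF\,ds$ completes a copy of the field, and $x$ solves the equation.

To check the normalization, switch $F$ off when its energy reaches $n$. The change of measure is then legitimate, and the first bound in (12) holds uniformly in $n$. The switch occurs with probability at most $c/n$ under the new measure, so $\mathbb E^\circ Z_\tau\ge1-c/n$ for every $n$.

Conversely, any solution satisfies $x=u+h^\perp+\int G\,db^\circ$ with $b^\circ=b+\int F\,ds$. Hence $b^\circ$ has a prescribed nonanticipating drift, and Girsanov's theorem shows that the law is unique.

We need one more property, for $m=0$. *If a linear functional $\gamma$ of the field on $[0,t]$ is uncorrelated with $y$ and with $h(s)$ for all $s\le t$, then $\gamma$ is independent of $(y,\varepsilon,x|_{[0,t]})$.*

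To prove it, let $\int_0^t\omega\cdot db$ be the projection of $\gamma$ onto $b$. Then $\gamma=\gamma^\circ-\int_0^t\omega\cdot F\,ds$, where $\gamma^\circ$ is the same functional of $(y,b^\circ,h^\circ)$. By the Cameron–Martin formula, the weight $e^{\kappa\gamma^\circ}$ shifts $b^\circ$ by $\kappa\int\omega\,ds$ and leaves $y$ and $h^\circ|_{[0,t]}$ unchanged. This shift multiplies $Z_t$ by $\exp(\kappa\int_0^t\omega\cdot F\,ds)$. For every bounded $\Phi(y,\varepsilon,x|_{[0,t]})\ge0$ we obtain
$$\langle\Phi e^{\kappa\gamma}\rangle=e^{\kappa^2\langle\gamma^2\rangle/2}\langle\Phi\rangle ,$$
which is the asserted independence.

*(c) Uniqueness:* Consider a solution of (3)–(7). By (10),
$$h[\varphi]=x[\varphi]-(\varphi,\Pi\dot\theta+\Lambda F). \tag{14}$$
For $\varphi\in\mathcal H_t$ this is a functional of $(y,\varepsilon,x|_{[0,t]})$. By the last property in (b), the conditional means of $a(t)$ and $b[\varphi]$ given these variables are their Gaussian projections. These are $h[\Sigma_t^{-1}\ell_t^*]$, read componentwise, and $h[\Sigma_t^{-1}\Lambda_t\varphi]$.

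The innovation theorem [17] states that, in its own filtration, an Itô process with unit noise is a Brownian motion plus the conditional mean of its drift. Thus $dx=v\,dt+d\beta$ in the filtration of $(y,\varepsilon,x)$, with
$$v(t)=\Pi\dot\theta(t)+(\Lambda F)(t)+h[\Sigma_t^{-1}\ell_t^*]. \tag{15}$$
The stochastic integrals in (14) and (15) are defined almost everywhere for the driftless law, which dominates the law of $x$ because the drift has finite energy. The energy of $v$ is finite under the driftless law too.

By linearity and density, (9) and (7) give, for almost every $t$ and all $\varphi\in\mathcal H_t$,
$$\begin{aligned}k_t\varphi&=\alpha\langle F(t)\,h[\Sigma_t^{-1}\Lambda_t\varphi]\rangle-\lambda\langle h(t)b[\varphi]\rangle,\\ \ell_t\varphi&=\alpha\langle F(t)\,\bar x[\varphi]\rangle-\lambda\langle h(t)h[\varphi]\rangle,\\ \dot\theta(t)&=\alpha\langle\hat F(t)\rangle .\end{aligned} \tag{16}$$

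Now take a second solution, marked by primes, and put
$$e(t)=\|k_t-k_t'\|^2+\|\ell_t-\ell_t'\|^2+|\dot\theta(t)-\dot\theta'(t)|^2,\qquad\Delta(t)=\int_0^te(s)\,ds .$$
Each of $\Lambda_t$, $\Sigma_t$, $\Sigma_t^{-1}$ and $\theta(t)$ differs from its primed version by at most $c\sqrt{\Delta(t)}$.

We compare the functionals of the two solutions *on the same path* $x$, so the rule is never evaluated at two different activations. By (A3), $|F-F'|\le c\rho\sqrt\Delta$ and $|\hat F-\hat F'|\le c\rho^2\sqrt\Delta$. Equations (12), (14) and (15) then give
$$\langle|v(t)-v'(t)|^2\rangle\le c\,(e(t)+\Delta(t)).$$
The initial values agree, so the two laws of $(y,\varepsilon,x|_{[0,t]})$ have relative entropy at most $c\Delta(t)$.

Take $\|\varphi\|\le1$ in (16). Each term proportional to $\alpha$ is the mean of a functional of $(y,\varepsilon,x|_{[0,t]})$, whose second moment is bounded under both laws by (12). By (8), changing the law changes this mean by at most $c\sqrt{\Delta(t)}$. The preceding bounds give the same estimate for changing the functional to its primed version.

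The terms proportional to $\lambda$ are matrix elements of $\Lambda_t$ and $\Sigma_t$, since each component of $h(t)$ equals $h[\psi]$ for a fixed $\psi\in\mathcal H_t$. They too change by at most $c\sqrt{\Delta(t)}$. Hence $e(t)\le c\Delta(t)$, and Gronwall's inequality gives $\Delta=0$. The two solutions coincide.

*(d) Order parameters of the finite network:* For fixed data the drift in (1) is locally bounded, and (2) prevents explosion. Girsanov's theorem therefore gives a solution that is unique in law.

Let $\mathcal D$ be the event that $\sum_\mu\varepsilon_\mu^2\le cN$ and that the $p\times N$ input matrix has operator norm at most $c\sqrt N$. For suitable $c$ its probability tends to one [18]. On $\mathcal D$, with $X=|J|^2+|\vartheta|^2$, we have $N^{-1}\sum_\mu\rho_\mu^2\le c(1+X)$. By Itô's formula and (2), the drift of $X$ is at most $c(1+X)$, and its quadratic variation grows at rate $4X/N$.

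Stopping $X$ at a large constant and applying Gronwall's inequality shows that $\sup_tX\le c$ with probability tending to one. By (A3), both drifts in (1) then have norm at most $c$. The law of large numbers bounds $\sum_j\sup_t|W_j|^2$, so also
$$\sum_j\sup_t|J_j(t)|^2\le c \tag{17}$$
with probability tending to one.

Put $V(t)=(B,W(t),J(t))$ and $Q^N(t,s)=V(t)^{\top}V(s)$. In probability and uniformly in time, $W(t)^{\top}W(s)\to\min(t,s)I$, $\max_j|W_j|\to0$ and $\hat W\to0$. For $s\le t\le t'$ we also have $V(s)^{\top}(W(t')-W(t))\to0$, since its conditional variance is $O(1/N)$.

Order the inputs $j_1,j_2,\dots$ by decreasing $\sup_t|J_j|$, and set $m_i^N=J_{j_i}$, padded with zeros. By (17), $\sup_t|m^N_i|^2\le c/i$. The bounds above make the order parameters
$$\mathcal O_N=(Q^N,m^N,\vartheta)$$
tight, for uniform convergence of each component.

Any limit in law $\mathcal O=(Q,m,\theta)$ may still be random, but it has the following properties almost surely. The paths $\theta$ and $m$ are Lipschitz, the latter in $\ell^2$, and $m(0)=0$. Subtracting $\sum_im_i(t)m_i(s)^{\top}$ from the last diagonal block of $Q$ leaves the covariance of a cavity field. Indeed, this kernel is the limit, as $N\to\infty$ and then $n\to\infty$, of the Gram kernel of $V$ with rows $j_1,\dots,j_n$ deleted. It is therefore positive semidefinite. The defining properties follow from (A2), the bound on the drift, and the limits for $W$.

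*(e) Adding two examples:* Let $\mathbb P$ be the law of the data and the learning history. Let $\mathbb P^\circ$ be the law when examples 1 and 2 are omitted from (1), and let $W^\circ,\hat W^\circ$ be the noises of that reduced equation. Under $\mathbb P^\circ$ these two examples are independent of the history. With $b_\mu^\circ=W^{\circ\top}\xi^\mu$ and sums over $\mu=1,2$, the density of $\mathbb P$ with respect to $\mathbb P^\circ$ is exactly
$$Z^N_t=\exp\Big(\sum_\mu\int_0^t(F_\mu\cdot db^\circ_\mu+\hat F_\mu\cdot d\hat W^\circ)-\frac12\int_0^t\Gamma\,ds\Big),\qquad\Gamma=\frac{|\sum_\mu\xi^\mu F_\mu^{\top}|^2+|\sum_\mu\hat F_\mu|^2}{N}. \tag{18}$$

Step (d) applies to the reduced system. From any subsequence, extract one along which its order parameters converge in law to some $\mathcal O$. Condition on the reduced system, using Skorokhod's representation to make the convergences in (d) almost sure, and let $n\to\infty$ slowly with $N$.

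Rows $j_1,\dots,j_n$ contribute $(0,0,\sum_im_i\xi^\mu_{j_i})$ to $V^{\top}\xi^\mu$, up to an error vanishing in mean square. The remaining rows are uniformly small and involve other components of $\xi^\mu$. By Lindeberg's theorem they contribute an independent cavity field. Thus, jointly with the order parameters and for $\mu=1,2$,
$$\big(y_\mu,\varepsilon_\mu,(\xi^\mu_{j_i})_i,b_\mu^\circ,x_\mu\big)\ \Rightarrow\ (y,\varepsilon,\zeta,b^\circ,u+h^\circ), \tag{19}$$
where $u$ is given by (11) and the two limits are independent given $\mathcal O$.

The convergence holds on path space. Given the data, $b^\circ_\mu$ and the martingale part of $x_\mu$ are Brownian motions with covariance rate tending to $I$. The drift of $x_\mu$ has energy bounded in probability, because $\xi^\mu$ is independent of the drift of $J$. These facts give tightness.

The forces are not continuous functions of the variables in (19), so they need a separate argument. Regard the rule seen by example $\mu$,
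$$\mathsf f_\mu=(f,\hat f)(\cdot,y_\mu,\varepsilon_\mu,\cdot),$$
as a continuous function of $\theta$ with values in $L^2_{\rm loc}(dx)$. It converges in law jointly with (19), as one sees by conditioning on $\varepsilon_\mu$. For non-Gaussian inputs this follows from (A3), (A4) and the continuous mapping theorem. For Gaussian inputs $y_\mu$ converges in total variation, and any Borel function of it is a limit in probability of continuous ones.

Let $\mathsf f^\delta_\mu$ be the convolution of $\mathsf f_\mu$ in $x$ with a smooth kernel supported in a ball of radius $\delta$. We claim that for every $\eta>0$,
$$\lim_{\delta\to0}\limsup_N\ \mathbb P^\circ\Big(\int_0^\tau|\mathsf f_\mu-\mathsf f_\mu^\delta|^2(x_\mu(t),\vartheta(t))\,dt>\eta\Big)=0. \tag{20}$$
By (A3) and tightness, we may replace $\vartheta(t)$ by the nearest point of a finite net, and so treat it as a constant. We may also discard a short interval $[0,t_0]$ and the paths that leave a large ball.

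If $x_\mu$ had no drift, its density given the data would be bounded after time $t_0$. The conditional mean of the integral would then be at most a constant times the squared $L^2$ norm of $\mathsf f_\mu-\mathsf f^\delta_\mu$ on the ball. This norm tends to zero uniformly on compact sets of rules, and $\mathsf f_\mu$ is tight.

To restore the drift, stop it when its energy reaches a large constant $n$. By Girsanov's theorem and the Cauchy–Schwarz inequality, the probability of any event is then at most $e^{cn}$ times the square root of its driftless probability. This proves (20).

Now sample $\mathsf f_\mu^\delta(x_\mu(t),\vartheta(t))$ at the left ends of a fine time grid. By (20) and tightness, the resulting step function approximates $(F_\mu,\hat F_\mu)$ in $L^2(dt)$, in probability and uniformly for large $N$. The corresponding Riemann sum therefore approximates $\int F_\mu\cdot db_\mu^\circ$. Both approximants are continuous functions of variables already known to converge. The same approximation is valid in the limit, where $u+h^\circ$ is again a Brownian motion with a drift of finite energy.

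Thus the forces and these stochastic integrals converge jointly with (19). Moreover $\xi^\mu\cdot\xi^\nu/N\to\delta_{\mu\nu}$, and the terms with $\hat F_\mu$ in (18) vanish in probability. Hence $Z_\tau^N$ converges, jointly with these variables, to the product of the two densities (13).

By (b), this product has mean one given $\mathcal O$. Since $Z^N_\tau$ also has mean one, it is uniformly integrable, and we may pass to the limit under $\mathbb P$. This last argument is Le Cam's third lemma.

The true noise is $W=W^\circ-N^{-1}\sum_{\mu\le2}\xi^\mu\int F_\mu^{\top}dt$. Replacing $W^\circ$ by $W$ does not affect the limit of the order parameters, but it gives
$$b_\mu:=W^{\top}\xi^\mu=b_\mu^\circ-\int F_\mu\,dt+o(1).$$
Put $U_\mu=(y_\mu,\varepsilon_\mu,(\xi^\mu_{j_i})_i,b_\mu,x_\mu,F_\mu,\hat F_\mu)$. We have shown that, under $\mathbb P$, $(\mathcal O_N,U_1,U_2)$ converges in law to $\mathcal O$ together with two conditionally independent copies of the process in (b). Denote the average over that process by $\langle\cdot\rangle_{\mathcal O}$.

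The examples are exchangeable, so the empirical distribution of $U_1,\dots,U_p$ is tight. For any joint limit $(\mathcal O,\nu)$ and bounded continuous $\Phi$, exchangeability gives
$$\mathbb E[\nu(\Phi)\mid\mathcal O]=\langle\Phi\rangle_{\mathcal O},\qquad\mathbb E[\nu(\Phi)^2]=\mathbb E[\langle\Phi\rangle_{\mathcal O}^2].$$
Therefore $\nu=\langle\cdot\rangle_{\mathcal O}$ almost surely.

*(f) Closing the equations:* We first bound fourth moments. Let $\chi_t$ indicate that $\mathcal D$ holds and that $X\le c$ up to time $t$, with $c$ as in (d). Under $\mathbb P^\circ$, independence and the sub-Gaussian tails give $\mathbb E^\circ[\chi_te^{\kappa|x_1(t)|^2}]\le2$ for some small $\kappa>0$. Equivalently, $Y=\kappa|x_1(t)|^2-\log Z_t^N$ satisfies $\mathbb E[\chi_te^Y]\le2$. Thus
$$\mathbb E[\chi_t|x_1(t)|^4]\le c+c\,\mathbb E[\chi_t(\log Z^N_t)^2].$$
Under $\mathbb P$, $\log Z^N$ is $\frac12\int\Gamma\,ds$ plus a local martingale with quadratic variation $\int\Gamma\,ds$. While $\chi=1$ we have $\rho_\mu^2\le cN$, and so $\Gamma\le c(\rho_1^2+\rho_2^2)$. By symmetry and Gronwall's inequality,
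$$\mathbb E[\chi_t\rho_1(t)^4]\le c+c\int_0^t\mathbb E[\chi_s\rho_1(s)^4]\,ds,\qquad\text{hence}\qquad\mathbb E[\chi_t\rho_1(t)^4]\le c. \tag{21}$$

The empirical fourth moment of $\int F_\mu\,dt$ is thus bounded in probability. So are the empirical second moments of $\int\hat F_\mu\,dt$ and, by the definition of $\mathcal D$, of $V(s)^{\top}\xi^\mu$ and $\xi^\mu_{j_i}$. Hölder's inequality then bounds the empirical $4/3$-moments of all the summands below, and their averages converge by (e). In particular, the equation for $\vartheta$ becomes (7).

The equation for $J$ reads
$$J(t)-J(0)-W(t)+\lambda\int_0^tJ\,dr=\frac1N\sum_\mu\xi^\mu\int_0^tF_\mu^{\top}dr. \tag{22}$$
Its row $j_i$ gives, in the limit,
$$\dot m_i+\lambda m_i=\alpha\langle F\zeta_i\rangle_{\mathcal O}. \tag{23}$$

Fix $\mathcal O$ and let $q=\Lambda^{-1}\sum_i\dot m_i\zeta_i$. By (10), $x=\Pi\theta+h+\int G(F+q)\,ds$. The term with $m$ therefore acts as an extra drift $q$ on the process $b+\int(F+q)\,ds$, which determines $x$ together with $h^\perp$.

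Compare this with the process that has the same cavity field and the same $\theta$, but $q=0$. The relative entropy on $[0,t]$ is $\frac12\langle\int_0^t|q|^2ds\rangle\le c\int_0^t\|\dot m\|^2ds$. When $q=0$, the force is independent of $\zeta$. Applying (8) and (12) to $F(t)\sum_i\omega_i\zeta_i$, for all unit vectors $\omega\in\ell^2$, gives
$$\sum_i|\langle F(t)\zeta_i\rangle_{\mathcal O}|^2\le c\int_0^t\|\dot m\|^2ds .$$
With (23) and Gronwall's inequality, this forces $m=0$.

Hence $Q$ itself is the covariance of a cavity field. Transposing (22), multiplying by $V(s)$ and passing to the limit gives the time integral of (9). Every limit $\mathcal O$ therefore solves (3)–(7) almost surely, which proves existence. By (c) the limit is deterministic and independent of the subsequence, so the convergence holds in probability. ∎

We now relate the theorem to earlier equations and to particular learning rules.

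*1) Smooth costs:* Let $d=0$ and $f=g'$, with $g''$ bounded and continuous in $x$. Then (3) makes $x$ a differentiable function of $h$. Its derivative $D(t,s)=\delta x(t)/\delta h(s)$ satisfies
$$D(t,s)=\delta(t-s)+\int dr\,G(t,r)g''(r)D(r,s).$$
Gaussian integration by parts gives
$$\langle F(t)b(s)^{\top}\rangle=\sigma\int_0^sdr\int dt'\,\langle g''(t)D(t,t')\rangle G(t',r).$$
Inserting this in (6) and differentiating in $s$ yields
$$G(t,s)=G^{(0)}(t-s)I+\alpha\int dt_1dt_2\,G^{(0)}(t-t_1)\langle g''(t_1)D(t_1,t_2)\rangle G(t_2,s).$$
These are the two Green's function equations of [1]. The theorem thus proves that theory for $T>0$, and (6) continues it to rules for which $g''$ does not exist.

*2) Discontinuous rules and ReLU networks:* With $S={\rm sgn}\,y_1$, the rule $f=S\,\mathbf 1_{Sx<\kappa}$ is the perceptron rule for $\kappa=0$ and the hinge rule for $\kappa>0$. It satisfies (A3) and (A4), as does the rule ${\rm sgn}(y_1+\varepsilon-x)$ for the absolute error. Here $y_1$ is the first component of $y$. A trained bias is included by taking $\Pi=1$ and $\hat f=f$.

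For a two-layer ReLU network, let $\theta$ consist of the biases and the output weights $w_k$, so that the output is $\hat S=\sum_kw_k\max(x_k,0)$. Let the target $S(y,\varepsilon)$ have linear growth and be almost everywhere continuous in $y$. Descent on the squared error gives
$$f_k=(S-\hat S)\,w_k\mathbf 1_{x_k>0},\qquad\hat f=\big(f,\ (S-\hat S)\max(x,0)\big).$$
The left side of (2) equals $2(S-\hat S)\hat S\le S^2/2$, and the other conditions are immediate. The theorem therefore describes the simultaneous training of both layers and all biases.

*3) Performance measures:* By (21), the training average at time $t$ converges for any observable that is $O(\rho^2)$ and almost surely continuous under the limiting law. This includes the training error of a classifier for $t>0$, since $x(t)$ has a density.

Because $m=0$, we have $\max_j|J_j|\to0$. The activations of a fresh input are thus asymptotically Gaussian, with mean $\Pi\theta(t)$ and covariances $C(t,t)$ and $R(t)$. These determine the generalization error. For an unbiased perceptron it is $\pi^{-1}\arccos(R(t)/\sqrt{C(t,t)})$. The learning curves are the same for every input distribution in (A1), including binary inputs.

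*4) Convex costs at all times:* Let $d=0$, $\lambda>0$ and $(f(x)-f(x'))\cdot(x-x')\le0$, as for the hinge and absolute costs. Two solutions of (1) with the same data and noise approach each other at least as fast as $e^{-\lambda t}$, so solutions are strong by the Yamada–Watanabe theorem. On $\mathcal D$, the drift of $|J|^2$ is at most $c-\lambda|J|^2$, so its mean is bounded for all time.

Compare $J(s+\tau)$ with the solution restarted from $J(0)$ at time $s$. The latter has the law of $J(\tau)$, and on $\mathcal D$ their root mean square distance is at most $ce^{-\lambda\tau}$, uniformly in $s$ and $N$. Applying the theorem on $[0,\tau]$ and letting $\tau\to\infty$ shows that $R(t)$ and $C(t,t)$ converge exponentially fast, and that for every $\eta>0$,
$$\sup_{t\ge0}\ \mathbb P\big(|J(t)^{\top}B-R(t)|+|J(t)^{\top}J(t)-C(t,t)|>\eta\big)\to0 .$$
For these rules the cavity equations also give the steady state.

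*5) Necessity of the noise:* At $T=0$ the conclusion fails even for a continuous rule. Take Gaussian inputs, $K=1$, $d=\lambda=0$, $A=0$ and $f={\rm sgn}(x)|x|^{1/2}$. From $J(0)=0$, the constant path $J=0$ is a solution.

Now start from any nonzero $J(0)$ with $|J(0)|\to0$, and put $\Psi=N^{-1}\sum_\mu|x_\mu|^{3/2}$. Then
$$J\cdot\dot J=\Psi,\qquad\dot\Psi=\tfrac32|\dot J|^2\ge\tfrac32\Psi^2/|J|^2 .$$
Hence $\Psi/|J|^{3/2}$ is nondecreasing. Its initial value tends to $\kappa=\alpha\,\mathbb E|\xi_j^\mu|^{3/2}>0$. Since $d|J|/dt=\Psi/|J|$, every such solution has $|J(t)|\ge(\kappa t/2)^2-o(1)$. The same macroscopic initial data thus lead to different learning curves.

To conclude, at nonzero temperature the cavity description of batch learning is exact and well posed without any continuity of the rule in the activations. Unlike some results for smooth costs, the proof gives no rate in $N$, and it treats only linear weight decay. It also does not reach costs that are themselves discontinuous, such as the error count, whose force is a delta function. These cases, and noiseless ReLU dynamics from a nondegenerate start, are left open.
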